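\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb}
\newcommand{\bk}{\mathbf k}
\newcommand{\br}{\mathbf r}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\begin{frontmatter}

\title{Phonon broadening in partially ordered alloys: exact laws and bounds for arbitrary correlated disorder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the dependence of phonon broadening on the nearest-neighbour order parameter $\phi$ of a simple cubic binary alloy, previously known from small supercell calculations at one mass ratio. Our results hold at every mass ratio. The zone-averaged variance of the unfolded lines obeys an exact sum rule, whose nearest-neighbour part is proportional to $1-\phi^2$. The linewidth itself is at most an explicit multiple of $1-\phi$, as is the fraction of modes in the rocksalt gap. These bounds apply to every configuration, including those with antiphase domains and no long-range order, and they allow disorder in both masses and bond stiffnesses. The linear law for the linewidth is optimal. For dilute antisites, including those of the thermally ordered alloy, we prove that the width of almost every line takes its single-defect value as $\phi\to1$, and we obtain the exact mean coefficient. Consequences for selective disorder--phonon coupling and for inelastic scattering are discussed.
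\end{abstract}

\end{frontmatter}

\section{Introduction}

Static disorder shortens phonon lifetimes, and alloying is for this reason a standard way of lowering the thermal conductivity of thermoelectrics \cite{Snyder}. The atoms of an alloy are seldom arranged at random, however. Calculations on model systems show that local ordering rules can redistribute broadening among phonon branches \cite{Procrystal} and alter band gaps \cite{Roth}. One would therefore like to know how much broadening is compatible with a given degree of local order.

The simplest case was studied by Overy \emph{et al.}\ using supercell lattice dynamics (SCLD) \cite{Overy}. They considered a simple cubic AB alloy with an order parameter $\phi$ that runs from $0$ for random occupation to $1$ for the rocksalt structure. For a mass ratio of two, they unfolded the modes of $12\times12\times12$ supercells at five values of $\phi$. As $\phi$ increased, the lines narrowed, the secondary branches of the face-centred crystal appeared, and a gap developed. The calculations left open the form of these trends and their dependence on the masses, the supercell and the way the configurations were generated.

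Existing theory covers other parts of the problem. Random alloys are described by perturbation theory \cite{Tamura} and coherent potential methods \cite{EKL,Ghosh}, and exact low-order moments of their spectra are known \cite{Ghosh,VKE}. The approximations have been tested against supercells of tens of millions of atoms \cite{Thebaud} and recently extended by cluster calculations of linewidths \cite{Zhang}, in both cases for random occupation. Dilute defects are treated using the single-defect $t$-matrix \cite{ET}, and Hartmann developed a low-concentration theory that includes short-range order \cite{Hartmann}. These approximations come without error bounds. The rigorous scattering theories known to us concern weak independent disorder \cite{LS,BDH} or dilute independent scatterers \cite{EE}. Partial order presents a further difficulty: an alloy with $\phi$ close to unity may be a mosaic of antiphase domains, and then differs from each perfect crystal at about half of its sites.

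In this paper we determine the role of $\phi$ without expanding in the mass contrast. Our central result is that the mean linewidth of \emph{every} configuration is at most proportional to $1-\phi$, and that this power cannot be improved. We know of no earlier bound of this kind. Section~\ref{methods} defines the model and our measures of broadening, and gives two elementary inequalities. In Section~\ref{results} we derive a variance sum rule valid at all $\phi$, then the general bounds, and finally the exact widths for dilute correlated disorder. We close by discussing scattering experiments and the questions that remain.

\section{Methodology}\label{methods}

We use a periodic supercell of $N=L^3$ sites, with $L\geq6$ even and unit lattice spacing. Equal numbers of sites carry A atoms ($\sigma_\bx=1$) and B atoms ($\sigma_\bx=-1$). The pair correlation is $C(\br)=N^{-1}\sum_\bx\sigma_\bx\sigma_{\bx+\br}$, and $\phi$ is the average of $-C$ over nearest-neighbour vectors. The number of like (A--A or B--B) bonds is then
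\begin{equation}
N_\ell=\tfrac32(1-\phi)N.
\end{equation}

The dynamical matrix is $D=M^{-1/2}\Phi M^{-1/2}$, where $M$ contains the masses. The force-constant matrix $\Phi\geq0$ is translation invariant and has cubic symmetry, and its $3\times3$ blocks $\Phi(\br)$ extend at most to second neighbours. This includes the model of Ref.~\cite{Overy}, which we take to have one bending term per right angle. With $K=k_{\rm harm}$ and $\kappa=k_{\rm angle}/a^2$, that model has $\Phi(100)=-{\rm diag}(K,4\kappa,4\kappa)$, and each $\langle110\rangle$ block has just two non-zero entries, which are off-diagonal and of magnitude $\kappa$.

We work with the squared frequency $E=\omega^2$, and choose $\Lambda$ so that all spectra considered lie in $[0,\Lambda]$. Let $u_a$ be the normal modes, $E_a$ their eigenvalues, and $e_{\bk\alpha}$ the normalised plane wave polarised along axis $\alpha$. The SCLD projection and its transform are
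\begin{align}
\rho_\bk(E)&=\sum_{a,\alpha}|\langle u_a,e_{\bk\alpha}\rangle|^2\,\delta(E-E_a),\\
g_\bk(z)&=\int\frac{\rho_\bk(E)\dd E}{E-z}=\sum_\alpha\langle e_{\bk\alpha},G(z)e_{\bk\alpha}\rangle,
\end{align}
where $G(z)=(D-z)^{-1}$. Each $\rho_\bk$ has total weight three, and $\pi^{-1}\im g_\bk(E+\ii\eta)$ is the spectrum seen at Lorentzian resolution $\eta$.

There are two rocksalt variants, with matrices $M_\pm$, $D_\pm$ and $G_\pm$. On waves of wave-vector $\bk$ whose amplitude depends only on the species, $D_+$ and $D_-$ act as the same $6\times6$ matrix $D^0(\bk)$. We denote its distinct eigenvalues by $E_\nu(\bk)$ and its eigenprojectors by $Q_\nu$. The plane wave $e_{\bk\alpha}$ corresponds to a unit six-vector $\hat e_\alpha$ with equal A and B parts. The ordered spectrum, whose transform we call $g^0_\bk$, has sharp lines at $E_\nu$ with weights
\begin{equation}
Z_\nu=q_{\nu{\rm A}}+q_{\nu{\rm B}},\qquad q_{\nu s}=\sum_\alpha|(Q_\nu\hat e_\alpha)_s|^2 .
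\end{equation}

We need measures of broadening that do not presuppose a line shape. For the whole spectrum we use the mean width
\begin{equation}\label{W}
W(\eta)=\frac{\eta}{3N}\sum_\bk\int b_\bk\,\rho_\bk\dd E,\qquad
b_\bk(E)=\prod_\nu\frac{(E-E_\nu)^2}{(E-E_\nu)^2+\eta^2}.
\end{equation}
The function $b_\bk$ vanishes on the rocksalt lines and approaches unity away from them. For a single line we use
\begin{equation}\label{Sigma}
\Sigma_\nu(\bk;\eta)=\frac{\eta^2}{Z_\nu}\,(g_\bk-g^0_\bk)(E_\nu+\ii\eta).
\end{equation}
As a check on these definitions, suppose that each line is a Lorentzian of half-width $w_\nu$ and shift $d_\nu$, and that $\eta$ is large compared with these but small compared with the line separations. To leading order, $\Sigma_\nu=d_\nu-\ii w_\nu$ and $W$ is the intensity-weighted mean of the $w_\nu$.

Our first tool is the rank inequality familiar from random matrix theory \cite{Bai}. We write $\|\cdot\|$ for the operator norm and $\|\cdot\|_p$ for the Schatten norms, so that $\|\cdot\|_1$ is the trace norm and $\|\cdot\|_2$ the Frobenius norm. A matrix $X$ of rank at most $R$ satisfies
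\begin{equation}\label{rank}
\sum_{\bk,\alpha}|\langle e_{\bk\alpha},Xe_{\bk\alpha}\rangle|\leq\|X\|_1\leq R\|X\|,\qquad \|X\|_2^2\leq R\|X\|^2 .
\end{equation}
Moreover, the resolvent of any Hermitian matrix obeys
\begin{equation}\label{circle}
\left\|G(E+\ii\eta)-\frac{\ii}{2\eta}\right\|=\frac1{2\eta},
\end{equation}
because its eigenvalues lie on a circle with this centre and radius. Two resolvents therefore differ by at most $1/\eta$ in norm, however strong the perturbation between them.

The second tool converts resolvent estimates into widths. Put $h=\eta/2$ and $z=E+\ii h$. For real $\lambda$ and any coefficients $c_\nu$,
\begin{equation}\label{blaschke}
\int\left|\frac1{\lambda-z}-\sum_\nu\frac{c_\nu}{E_\nu-z}\right|^2\dd E\geq\frac{2\pi}{\eta}\,b_\bk(\lambda).
\end{equation}
This follows from a classical Blaschke-product argument \cite{Garnett}. The function
\[
F(E)=\frac1{E-\lambda+\ii h}\prod_\nu\frac{E-E_\nu-\ii h}{E-E_\nu+\ii h}
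\]
is analytic in the upper half-plane and has $\int|F|^2\dd E=\pi/h$. Its inner product with $(y-z)^{-1}$ has modulus $2\pi|F(y+\ii h)|$. This is zero at $y=E_\nu$ and $(\pi/h)\,b_\bk(\lambda)^{1/2}$ at $y=\lambda$, so the Cauchy--Schwarz inequality gives Eq.~\eqref{blaschke}. Expanding in the modes $u_a$, we obtain
\begin{equation}\label{width}
\frac{2\pi}{\eta}\int b_\bk\,\rho_\bk\dd E\leq\sum_\alpha\int\|G(z)e_{\bk\alpha}-f_\alpha(z)\|^2\dd E
\end{equation}
for any vectors of the form $f_\alpha(z)=\sum_\nu f_{\alpha\nu}/(E_\nu-z)$.

\section{Results}\label{results}

\subsection*{Mean-square broadening}

We start with an identity that spans the whole range from random to ordered. The second moment of $\rho_\bk$ contains both broadening and the splitting between branches. To separate the two, let $P_\bk$ project onto the six waves of wave-vector $\bk$ whose amplitude depends only on the species actually present at each site. The matrix $P_\bk DP_\bk$ gives a spectrum of at most six sharp lines, which is the rocksalt spectrum when $\phi=1$. It has the same weight and first moment as $\rho_\bk$, and its second moment is smaller by
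\begin{equation}
\Delta(\bk)=\sum_\alpha\|(1-P_\bk)De_{\bk\alpha}\|^2 .
\end{equation}
This excess is our measure of mean-square broadening.

\emph{For every configuration and every mass ratio,}
\begin{equation}\label{sumrule}
\frac1N\sum_\bk\Delta(\bk)=\frac{\delta^2}{2}\left(\frac1{m_{\rm A}}+\frac1{m_{\rm B}}\right)\sum_\br\|\Phi(\br)\|_2^2\,\big[1-C(\br)^2\big],
\end{equation}
\emph{where $\delta=(m_{\rm A}^{-1/2}-m_{\rm B}^{-1/2})/2$.}

To derive this, note that $m_\bx^{-1/2}$ is a constant plus $\delta\sigma_\bx$. The projector $P_\bk$ replaces the amplitude of a wave by its mean over sites of the same species. At equal composition, the mean of $\sigma_{\bx+\br}$ over the sites with $\sigma_\bx=\pm1$ is $\pm C(\br)$. The component $\beta$ of $(1-P_\bk)De_{\bk\alpha}$ at site $\bx$ is therefore
\[
\frac{\delta\,{\rm e}^{\ii\bk\cdot\bx}}{\sqrt{Nm_\bx}}\sum_\br\Phi_{\beta\alpha}(\br)\,{\rm e}^{\ii\bk\cdot\br}\,\big[\sigma_{\bx+\br}-C(\br)\sigma_\bx\big].
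\]
After squaring, the average over $\bk$ removes the cross terms between different $\br$. The bracket has mean square $1-C(\br)^2$ on each species separately, and Eq.~\eqref{sumrule} follows.

For the model of Ref.~\cite{Overy}, with correlations of cubic symmetry, the sum over $\br$ is
\begin{equation}
6(K^2+32\kappa^2)(1-\phi^2)+24\kappa^2\big[1-C(110)^2\big].
\end{equation}
That study used $\kappa/K=10^{-2}$, for which the second term never exceeds $4\times10^{-4}$ of the random-alloy total. To this accuracy, the mean-square broadening at $\phi=0,\frac14,\frac12,\frac34,1$ stands in the ratio $16:15:12:7:0$, whatever the masses or supercell size.

\subsection*{Arbitrary correlated disorder}

The square root of Eq.~\eqref{sumrule} suggests a width of order $(1-\phi)^{1/2}$. The lines are in fact much narrower than this, as we now show. In this subsection each like bond may also have its own non-negative stretching constant, so both kinds of disorder in Ref.~\cite{Overy} are included.

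\emph{For every configuration, every mass ratio, and all $E$ and $\eta>0$,}
\begin{align}
\frac1N\sum_\bk\big|(g_\bk-g^0_\bk)(E+\ii\eta)\big|&\leq\frac{13\,(1-\phi)}{\eta},\label{slice}\\
W(\eta)&\leq(1-\phi)\,(3.3\,\Lambda+21\,\eta),\label{linear}\\
\frac{N_{\rm gap}}{3N}&\leq\frac72\,(1-\phi),\label{gap}
\end{align}
\emph{where $N_{\rm gap}$ is the number of modes inside any one open gap of the rocksalt spectrum.}

Since neither variant need resemble the alloy, we build a reference from both. Each site agrees with exactly one variant. Let $\Pi_\pm$ project onto the two resulting sets of sites, and define the patched Green function
\begin{equation}
G_{\rm p}=\Pi_+G_++\Pi_-G_- .
\end{equation}
It has three useful properties.

First, it unfolds to the ordered spectrum. Its action on a plane wave is
\begin{equation}\label{patchwave}
(G_{\rm p}e_{\bk\alpha})(\bx)=\sqrt{2/N}\;{\rm e}^{\ii\bk\cdot\bx}\sum_\nu\frac{(Q_\nu\hat e_\alpha)_{s(\bx)}}{E_\nu-z},
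\end{equation}
where $s(\bx)$ is the species at $\bx$. Each species occupies half the sites, so $\sum_\alpha\langle e_{\bk\alpha},G_{\rm p}e_{\bk\alpha}\rangle=g^0_\bk$ exactly.

Second, it is bounded. The ranges of $\Pi_\pm$ are orthogonal, so Eq.~\eqref{circle} gives $\|G_{\rm p}-\ii/2\eta\|\leq\sqrt2/2\eta$ at $\im z=\eta$. Hence
\begin{equation}\label{norm}
\|G-G_{\rm p}\|\leq\frac{1+\sqrt2}{2\im z}.
\end{equation}

Third, it differs from $G$ by a matrix of low rank. For mass disorder alone, the relations $M\Pi_\pm=M_\pm\Pi_\pm$ give
\[
(D-z)\Pi_\pm=\Pi_\pm(D_\pm-z)+M^{-1/2}[\Phi,\Pi_\pm]M_\pm^{-1/2}.
\]
Multiplying by $G_\pm$ and adding, we find
\begin{equation}\label{comm}
(D-z)G_{\rm p}-1=M^{-1/2}[\Phi,\Pi_+]\big(M_+^{-1/2}G_+-M_-^{-1/2}G_-\big).
\end{equation}
The commutator equals $\Pi_-\Phi\Pi_+-\Pi_+\Phi\Pi_-$. It involves only \emph{mismatched pairs}, by which we mean interacting sites that belong to different variants.

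Let $\mu$ be the largest number of disjoint mismatched pairs. These pairs form a bipartite graph, so by K\"onig's theorem some set of $\mu$ sites meets them all. The rows and columns of those sites contain every non-zero entry of $\Pi_+\Phi\Pi_-$. The commutator therefore has rank at most $6\mu$.

To bound $\mu$, let $d(\bx)$ count the like bonds at $\bx$. Mismatched nearest neighbours are joined by a like bond. Mismatched second neighbours are joined by two paths of two bonds, each of which contains a like bond. In both cases $d(\bx)+d(\by)\geq2$. Summing over disjoint pairs gives $2\mu\leq\sum_\bx d(\bx)=2N_\ell$.

Altered stretching constants add to $\Phi$ a matrix $\Phi'$ of rank at most $N_\ell$, and so add a term of at most that rank to Eq.~\eqref{comm}. Multiplying by $G$, we conclude that
\begin{equation}\label{R}
{\rm rank}\,(G-G_{\rm p})\leq R\equiv7N_\ell=\tfrac{21}2(1-\phi)N .
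\end{equation}

Eq.~\eqref{slice} now follows from Eqs.~\eqref{rank}, \eqref{norm} and \eqref{R}, since $21(1+\sqrt2)/4<13$.

For Eq.~\eqref{linear} we take $f_\alpha=G_{\rm p}e_{\bk\alpha}$ in Eq.~\eqref{width}, as Eq.~\eqref{patchwave} permits, and sum over $\bk$. For $E\in[0,\Lambda]$ we use Eq.~\eqref{norm} with $\im z=\eta/2$. Elsewhere we use $\|G-G_{\rm p}\|\leq(1+\sqrt2)/{\rm dist}(z,[0,\Lambda])$. The result is
\[
\frac{6\pi N}{\eta^2}\,W(\eta)\leq\int\|G-G_{\rm p}\|_2^2\dd E\leq R\,(1+\sqrt2)^2\left(\frac{\Lambda}{\eta^2}+\frac{2\pi}{\eta}\right),
\]
which gives the stated constants.

For Eq.~\eqref{gap}, let the gap have centre $E_{\rm c}$ and half-width $H$, and suppose that it holds more than $R$ modes. Some non-zero combination $u$ of these modes is then annihilated by both $[\Phi,\Pi_+]M^{-1/2}$ and $\Phi'M^{-1/2}$. This vector satisfies $\Pi_\pm(D-E_{\rm c})u=(D_\pm-E_{\rm c})\Pi_\pm u$, and hence $\|(D-E_{\rm c})u\|\geq H\|u\|$. That is impossible for a combination of modes inside the gap.

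These bounds make precise the progression observed in Ref.~\cite{Overy}. Eq.~\eqref{slice} shows that every constant-frequency slice of the spectrum approaches its rocksalt form, including the weak secondary branches, whether or not long-range order develops. Eq.~\eqref{linear} also has a consequence that makes no reference to resolution. If $\eta=w/\sqrt6$, then $b_\bk\geq(6/7)^6$ at distance $w$ or more from every $E_\nu$. Only $w\leq\Lambda$ is relevant, and so the fraction of all spectral weight lying that far from the rocksalt branches is at most
\begin{equation}
75\,(1-\phi)\,\Lambda/w .
\end{equation}
One should not expect the gap to empty completely in a thermally disordered alloy, which contains arbitrarily large regions of the lighter species \cite{Lifshitz}. Eq.~\eqref{gap} limits how many modes can remain there.

\subsection*{Dilute correlated disorder}

Our last step is to show that the linear law is attained and to find its coefficient. We return to pure mass disorder, write $D_0=D_+$ and $G_0=G_+$, and introduce antisites into this variant at concentration $c$ on each sublattice. Their distribution is invariant under the translations of the ordered crystal. It is otherwise arbitrary, except that for $\bx\neq\by$
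\begin{equation}\label{pair}
{\rm Prob}(\bx\text{ and }\by\text{ are antisites})\leq Ac^2+\epsilon\,c\,{\rm e}^{-|\bx-\by|},
\end{equation}
where $A$ is fixed and $\epsilon\to0$ as $c\to0$. This implies $1-\phi=4c\,[1+o(1)]$.

Independent antisites satisfy Eq.~\eqref{pair}. So does the thermally ordered alloy, \emph{i.e.}\ an ordered phase of the Ising model with weight $\exp(-\beta\sum\sigma_\bx\sigma_\by)$ over nearest neighbours, as $\beta\to\infty$. In that model $c\geq(1+{\rm e}^{12\beta})^{-1}$. Two antisites are enclosed either by two distinct Peierls contours, each of area at least six, or by one contour of area at least $\max(10,|\bx-\by|)$. A given set of contours of total area $a$ occurs with probability at most ${\rm e}^{-2\beta a}$, and the number of contours around a site grows at most exponentially with area \cite{FV}. The two cases thus contribute $O({\rm e}^{-24\beta})$ and $O({\rm e}^{-20\beta-|\bx-\by|})$, which is Eq.~\eqref{pair} with $\epsilon=O({\rm e}^{-8\beta})$.

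We assume that the ordered crystal has no dispersionless branch. This is true in the model of Ref.~\cite{Overy}: along $\Gamma$--X, the matrix $D^0(\bk)$ splits into three $2\times2$ blocks with constant diagonal and varying off-diagonal entries. By cubic symmetry, the on-site block of $G_0$ on sublattice $s$ is a scalar $\gamma_s(z)$. The usual single-defect $t$-matrix \cite{EKL,ET} is
\begin{equation}
t_s(z)=\frac{-zv_s}{1-zv_s\gamma_s(z)},\qquad v_{\rm A}=\frac{m_{\rm B}}{m_{\rm A}}-1,\quad v_{\rm B}=\frac{m_{\rm A}}{m_{\rm B}}-1 .
\end{equation}
At real $E$ we use limits from above, which exist almost everywhere and satisfy $\im t_s=-|t_s|^2\im\gamma_s$.

\emph{Average over configurations and let $L\to\infty$. Then let $c\to0$ and $\eta\to0$ with $c/\eta\to0$. For any mass ratio and any distribution obeying Eq.~\eqref{pair},}
\begin{align}
\frac{Z_\nu\Sigma_\nu(\bk;\eta)}{1-\phi}&\to\frac14\sum_sq_{\nu s}(\bk)\,t_s\big(E_\nu(\bk)\big),\label{mode}\\
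\frac{W(\eta)}{1-\phi}&\to\frac1{8\pi}\sum_s\int|t_s(E)|^2\,[\im\gamma_s(E)]^2\dd E.\label{mean}
\end{align}
\emph{The first limit holds in measure over the Brillouin zone.} The right-hand side of Eq.~\eqref{mean} is positive whenever $m_{\rm A}\neq m_{\rm B}$, so the power of $1-\phi$ in Eq.~\eqref{linear} is optimal. The value in Eq.~\eqref{mode} is that of the familiar independent-scatterer approximation. What we add is a proof that it survives multiple scattering among correlated defects of any strength.

The proof rests on a deterministic error bound. We use units in which $\Lambda=1$. Let $D=D_0+\sum_{j=1}^nI_jV_jI_j^\dagger$, where $V_j$ is Hermitian and $I_j$ embeds the $q$ coordinates affected by defect $j$. With that defect alone, the resolvent is
\[
G_j=G_0-G_0I_jT_jI_j^\dagger G_0,\qquad T_j=(1+V_jI_j^\dagger G_0I_j)^{-1}V_j .
\]
At $z=E+\ii\eta$, let $B$ bound every $\|T_j\|$ and $\|I_j^\dagger G_0I_j\|$, and define the crowding parameter $\chi=n^{-1}\sum_{i\neq j}\|I_i^\dagger G_0I_j\|_2^2$. Then
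\begin{equation}\label{add}
\eta\,\Big\|G-G_0-\sum_j(G_j-G_0)\Big\|_1\leq n\left(6B^3\sqrt{q\chi}+10B^2\chi\right).
\end{equation}
No convergence of the multiple-scattering series is required.

To derive Eq.~\eqref{add}, set $I=(I_1,\ldots,I_n)$, $T_{\rm d}={\rm diag}(T_j)$ and $\mathcal L(Y)=\eta G_0IYI^\dagger G_0$. Let $U$ be the off-diagonal part of $I^\dagger G_0I$, so that $\|U\|_2^2=n\chi$. The resolvent identity gives
\[
\eta(G-G_0)=-\mathcal L(T),\qquad T=T_{\rm d}-T_{\rm d}UT,
\]
and we must bound $\|\mathcal L(T-T_{\rm d})\|_1$. Because $\eta G_0^\dagger G_0=\eta G_0G_0^\dagger=\im G_0$, the squared Schatten 4-norms of $\sqrt\eta\,G_0I$ and $\sqrt\eta\,I^\dagger G_0$ are at most
\[
\|I^\dagger G_0I\|_2\leq J\equiv\sqrt n\,(B\sqrt q+\sqrt\chi).
\]
H\"older's inequality then yields $\|\mathcal L(Y)\|_1\leq J\|Y\|_2$ and $\|\mathcal L(Y)\|_2\leq J\|Y\|$.

Now split $U=U'+U''$ by its singular values, placing those above $1/2B$ in $U''$. The rank of $U''$ is $p\leq4B^2n\chi$. The matrix $T'=(1+T_{\rm d}U')^{-1}T_{\rm d}$ has norm at most $2B$, and
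\[
T'-T_{\rm d}=-T_{\rm d}U'T',\qquad T-T'=-T'U''T .
\]
The first relation gives $\|\mathcal L(T'-T_{\rm d})\|_1\leq2B^2J\sqrt{n\chi}$. The second shows that $\mathcal L(T-T')$ has rank at most $p$, so its trace norm is attained against a partial isometry of at most that rank. Since $\|\mathcal L(T)\|\leq1$ by Eq.~\eqref{circle},
\[
\|\mathcal L(T-T')\|_1\leq p+\sqrt p\,\|\mathcal L(T')\|_2\leq4B^2n\chi+4B^2J\sqrt{n\chi}.
\]
Adding the two estimates proves Eq.~\eqref{add}.

We next apply this bound to antisites. Changing one mass alters one block row and one block column of $D$, and so changes $\eta G$ by at most six in trace norm. By Eq.~\eqref{pair}, only a fraction $O(c+\epsilon)$ of the antisites interact directly with another, and we may remove these at negligible cost. The others contribute additively to $D$, with $q=57$.

Each entry of $G_0$ or $G_j$ is the Cauchy transform of a measure of total variation at most one. By the weak-type maximal inequality, the supremum of its modulus over $\eta>0$ exceeds $y$ only on a set of $E$ of measure $O(1/y)$ \cite{Garnett}. For almost every $E$, we can therefore choose $B$ independent of $\eta$. The Borel--Cantelli lemma also bounds the blocks $G_0(\bx,\by)$ by an $E$-dependent multiple of $(1+|\bx-\by|)^4$, which controls the second term of Eq.~\eqref{pair}. For the first term we use $\sum_\by\|G_0(\bx,\by)\|_2^2=3\im\gamma_s/\eta$. Together these show that the mean of $n\chi$ is $Nc\,O(c/\eta+\epsilon)$.

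Let $G_s$ be the resolvent with one antisite on sublattice $s$, and put
\[
g^{(1)}_\bk=\frac N2\sum_{s,\alpha}\langle e_{\bk\alpha},(G_s-G_0)e_{\bk\alpha}\rangle,\qquad
r_\bk=g_\bk-g^0_\bk-c\,g^{(1)}_\bk .
\]
We write $\int\dd\bk$ for the normalised zone average. Averaging Eq.~\eqref{add} and using Eq.~\eqref{rank}, we obtain
\begin{equation}\label{err}
\mathcal E_\eta(E)\equiv\frac\eta c\int|r_\bk(E+\ii\eta)|\dd\bk\to0
\end{equation}
for almost every $E$. The rank-six bound gives $\mathcal E_\eta\leq12$ for all $E$. To evaluate the remainder on a branch, we express $r_\bk(E_\nu+\ii\eta)$ as the Poisson integral of its values on the line $\im z=\eta/2$. Treating $[0,1]$ and its complement separately gives
\begin{equation}\label{onshell}
\frac{\eta^2}c\int|r_\bk(E_\nu(\bk)+\ii\eta)|\dd\bk\leq\frac4\pi\int_0^1\mathcal E_{\eta/2}\dd E+24\eta ,
\end{equation}
which tends to zero by dominated convergence.

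The single-antisite term is explicit. If $P_\by$ projects onto the antisite and $\Theta=(1+v_sP_\by)^{1/2}$, then
\[
G_s=\Theta\,(G_0-t_sG_0P_\by G_0)\,\Theta .
\]
Since no branch is dispersionless, $\gamma_s$ and $t_s$ have finite limits at $E_\nu(\bk)$ for almost every $\bk$. At $z=E_\nu+\ii\eta$, the value of $G_0e_{\bk\alpha}$ on the antisite is
\[
\sqrt{2/N}\,{\rm e}^{\ii\bk\cdot\by}\,\big[(\ii/\eta)(Q_\nu\hat e_\alpha)_s+O(1)\big].
\]
The terms containing $\Theta-1$ contribute only $O(1/\eta)$ to $g^{(1)}_\bk$. Hence $\eta^2g^{(1)}_\bk(E_\nu+\ii\eta)\to\sum_sq_{\nu s}t_s(E_\nu)$, and with Eq.~\eqref{onshell} this proves Eq.~\eqref{mode}.

For Eq.~\eqref{mean}, we expand $b_\bk$ in partial fractions and use the fact that it vanishes on the ordered spectrum. This gives
\begin{equation}\label{pf}
\frac\eta c\int b_\bk\,\rho_\bk\dd E=-\frac1c\sum_\nu\im\big(\theta_\nu Z_\nu\Sigma_\nu\big).
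\end{equation}
Here $\theta_\nu$ is the product of the other factors of $b_\bk$, evaluated at $E_\nu+\ii\eta$, and it tends to unity. By Eq.~\eqref{mode}, Eq.~\eqref{pf} converges in measure to $\sum_{\nu,s}q_{\nu s}|t_s|^2\im\gamma_s$.

We must still exclude a finite contribution from a small set $S$ of wave-vectors. Let $|S|$ be its fraction of the zone and $P_S$ the projector onto its plane waves, and put $X=h(G-G_0)$ at $\im z=h=\eta/2$. By Eq.~\eqref{width} with $f_\alpha=G_0e_{\bk\alpha}$, the integral of Eq.~\eqref{pf} over $S$ is at most the mean of
\[
\frac{2}{\pi cN}\int\|XP_S\|_2^2\dd E .
\]
Frequencies outside $[0,1]$ contribute $O(\eta)$. Inside, $\|XP_S\|_2^2\leq\|XP_S\|_1\leq6n$, and by Eq.~\eqref{add} we may replace $X$ in the trace norm by the sum of its single-defect terms, with an error that vanishes uniformly in $S$. Each such term contributes at most
\[
q^{1/2}B^{3/2}\,\|\sqrt h\,I_j^\dagger G_0P_S\|_2 ,
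\]
and the square of the last norm has $E$-integral $O(|S|)$. Frequencies with $B\leq B_0$ thus contribute $O(B_0^{3/2}|S|^{1/2})$. The others contribute at most a constant times their measure, which is small for large $B_0$.

We may therefore average the limit of Eq.~\eqref{pf} over the zone. The sublattice density of states is
\[
\int\sum_\nu q_{\nu s}\,\delta(E-E_\nu)\dd\bk=\frac3{2\pi}\im\gamma_s(E),
\]
and Eq.~\eqref{mean} follows on using $1-\phi=4c\,[1+o(1)]$.

\section{Concluding Remarks}

A single short-range order parameter constrains the phonon spectrum strongly. It fixes the nearest-neighbour contribution to the mean-square broadening, and it limits the mean linewidth to order $1-\phi$ however the remaining disorder is arranged. Eq.~\eqref{mode} also restricts the design strategy of Ref.~\cite{Procrystal}. Its right-hand side does not depend on the distribution of antisites, so correlations that respect Eq.~\eqref{pair} can alter the leading-order widths on only a vanishing fraction of the zone. Close to perfect order, selective control requires something outside this class, such as bound clusters or extended boundaries.

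Scattering experiments weight the two species differently from the SCLD projection, as does the displacement spectral function recommended in Ref.~\cite{Thebaud}. Our sum rule and general bounds extend to these cases. Let the plane waves carry real species weights $\xi_s$, normalised so that $\xi_{\rm A}^2+\xi_{\rm B}^2=2$. Eq.~\eqref{sumrule} then holds with $\delta=(\xi_{\rm A}m_{\rm A}^{-1/2}-\xi_{\rm B}m_{\rm B}^{-1/2})/2$. For the bounds, we replace $G-G_{\rm p}$ by $G\xi-\Pi_+G_+\xi_+-\Pi_-G_-\xi_-$, where $\xi$ and $\xi_\pm$ are the diagonal weight matrices of the alloy and the two variants. The rank estimate is unchanged, and the right-hand sides of Eqs.~\eqref{slice} and \eqref{linear} gain a factor $\max_s\xi_s^2\leq2$.

Some questions remain. The constants in our bounds are not optimised, so the bounds are most informative when $1-\phi$ is small. We have proved a steady decrease with $\phi$ for the nearest-neighbour part of the zone-averaged variance, but not for each line separately. The widths in Eq.~\eqref{mode} are those measured at a resolution coarser than the line, and we have not determined the shape of its core. Finally, antiphase mosaics obey the linear bound, but their exact coefficient is still unknown. Finding it would show whether linewidths can distinguish domain boundaries from antisites at the same value of $\phi$.

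\end{document}
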